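\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A Short Proof of the Cohen--Thorne Formula]
{A Short Proof of the Cohen--Thorne Formula for Cubic Fields with Given Quadratic Resolvent}
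\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a quadratic field $k$. Cohen and Thorne expressed the Dirichlet series
counting cubic fields with resolvent $k$ as a finite sum of Euler products,
indexed by certain auxiliary cubic fields.

We give a short proof of their formula, for every fundamental discriminant and
with the exact Euler factors at $3$. It uses class field theory over $k$,
orthogonality of characters on the $3$-Selmer group of $k$, and Cardano's
formula. It needs neither the Cohen--Morra formula, nor a reflection theorem,
nor Poitou--Tate duality.
\end{abstract}

\maketitle

\section{Introduction}

The number of cubic fields of bounded discriminant has been known
asymptotically since the work of Davenport and Heilbronn \cite{DH}. If one
fixes the {\itshape quadratic resolvent}, then exact formulas become available.
For a fundamental discriminant $D$, let $\FF(D)$ be the set of isomorphism
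classes of cubic fields $K$ with $\Disc(K)=Df(K)^2$ for some integer
$f(K)\ge1$, and put
\begin{equation}\label{eqn_phi}
\Phi_D(s)=\frac12+\sum_{K\in\FF(D)}\frac{1}{f(K)^s}\;.
\end{equation}
The fields in $\FF(1)$ are the cyclic ones. They correspond to conjugate pairs
of primitive cubic Dirichlet characters, and counting these gives Cohn's formula
\cite{Cohn}
\begin{equation}\label{eqn_cohn}
\Phi_1(s)=\frac12\Big(1+\frac{2}{3^{2s}}\Big)
\prod_{p\equiv1\ (\mathrm{mod}\ 3)}\Big(1+\frac{2}{p^s}\Big)\;.
\end{equation}
Cohen and Thorne \cite{CT} extended \eqref{eqn_cohn} to all $D$. Their formula,
Theorem \ref{thm_main} below, contains a further Euler product for each member
$E$ of a finite set of cubic fields with resolvent $\Q(\sqrt{-3D})$. See
\cite{ST} for a version with splitting conditions.

The proof in \cite{CT} rests on two substantial results. The first is a formula
of Cohen and Morra \cite{CM}, who describe the fields $K$ by Kummer theory over
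$\Q(\sqrt D,\sqrt{-3})$ and obtain a sum over characters of four ray class
groups of that field. The second is Nakagawa's reflection theorem \cite{N}.
Later work of Cohen, Rubinstein-Salzedo, and Thorne \cite{CRT,CT2} treats
dihedral fields of any odd prime degree along the same lines, with a Kummer
pairing and a theorem of Hecke in place of \cite{N}. There is also a
cohomological approach to such identities, suggested by Calegari (see
\cite{CRT}) and developed by O'Dorney \cite{OD2} and by Alberts and O'Dorney
\cite{AO}. It produces sums of Euler products in great generality, from
Poitou--Tate duality and the Greenberg--Wiles formula. To extract Theorem
\ref{thm_main} from it, one must still relate discriminants to the local Tate
pairing at $3$.

In the present paper we exchange the roles of the two families of fields. In
\cite{CM,CT} the fields $K$ are described by radicals and the fields $E$ by
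characters. We describe the $K$ by characters, as in \eqref{eqn_cohn}, and the
$E$ by radicals, and both descriptions then involve only $k=\Q(\sqrt D)$. The
weight $f(K)$ is simply a conductor. The obstruction to assembling local
characters into a global one is the $3$-Selmer group $S$ of $k$, so
orthogonality immediately gives one Euler product for each $\ga\in S$. If
$\ga$ is nontrivial and has norm $n^3$, then the corresponding field $E$ is
defined by
$$x^3-3nx-\Tr(\ga)\;,$$
and everything we need to know about $E$ can be read off from this polynomial.
The arithmetic of the biquadratic field is never used, and the only pairing
which occurs is the evaluation of a character at a unit.

\subsection{Sources of the method}
The ingredients are classical; our contribution is to show that together they
give the whole formula directly. Counting cubic fields by ring class characters
is due to Hasse \cite{Has}. Mayer \cite{May} continued this work in terms of
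subspaces of $S$, and Lemma \ref{lem_local} is equivalent to a case of his
Proposition 2.1. Averaging over units to obtain a finite sum of Euler products
is familiar from the enumeration of abelian extensions by Wright \cite{Wr} and
Wood \cite{Wo}. The construction of cubic fields from elements of the mirror
quadratic field goes back to Berwick \cite{Ber}; see \cite{Cr} for a modern
account of the correspondence in Proposition \ref{prop_cardano}. Finally, the
proofs of the reflection theorem in \cite{N,OD1} also describe one family by
characters and the other by cubes of ideals.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec_results} states the theorem. In Section \ref{sec_prelim} we
write $\Phi_D(s)$ as a sum of Euler products indexed by $S$, and in Section
\ref{sec_proof} we identify these with the Euler products of the theorem.
Section \ref{sec_examples} illustrates the construction. Apart from basic
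algebraic number theory, we assume only the two textbook facts (A) and (B)
stated in Section \ref{sec_prelim}.

\section{Statement of Results}\label{sec_results}

Throughout, $D$ is a fundamental discriminant, possibly equal to $1$, and cubic
fields are taken up to isomorphism.

\begin{definition}\hfill
\begin{enumerate}
\item Put $D^*=-3D$ if $3\nmid D$, and $D^*=-D/3$ if $3\mid D$.
\item Write $\LL_N$ for the set of cubic fields of discriminant $N$, and put
$\LL_3(D)=\LL_{D^*}\cup\LL_{-27D}$. This is a subset of $\FF(D^*)$.
\item For a cubic field $E$ and a prime $p$, let $\om_E(p)$ be $2$ if $p$ is
totally split in $E$, $-1$ if $p$ is inert, and $0$ in all other cases.
\item Put $c_D=1$ if $D=1$ or $D<-3$, and $c_D=3$ if $D=-3$ or $D>1$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Cohen--Thorne \cite[Theorem 2.5]{CT}}]\label{thm_main}
Every fundamental discriminant $D$ satisfies
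\begin{multline}\label{eqn_main}
c_D\Phi_D(s)=\frac12M_1(s)\prod_{\leg{-3D}{p}=1}\Big(1+\frac{2}{p^s}\Big)\\
+\sum_{E\in\LL_3(D)}M_{2,E}(s)\prod_{\leg{-3D}{p}=1}\Big(1+\frac{\om_E(p)}{p^s}\Big)\;,
\end{multline}
with the following Euler factors at $3$.
\end{theorem}

\smallskip
\centerline{\small
\begin{tabular}{|c||c|c|c|}
\hline
$D$ & $M_1(s)$ & $M_{2,E}(s),\ E\in\LL_{D^*}$ & $M_{2,E}(s),\ E\in\LL_{-27D}$\\
\hline\hline
$3\nmid D$ & $1+2/3^{2s}$ & $1+2/3^{2s}$ & $1-1/3^{2s}$\\
\hline
$3\bmod 9$ & $1+2/3^s$ & $1+2/3^s$ & $1-1/3^s$\\
\hline
$6\bmod 9$ & $1+2/3^s+6/3^{2s}$ & $1+2/3^s+3\om_E(3)/3^{2s}$ & $1-1/3^s$\\
\hline
\end{tabular}}
\medskip

\begin{remarks}\hfill
\begin{enumerate}
\item All series and products below converge absolutely for $\Re(s)>1$. They
may also be read as formal Dirichlet series.
\item The constant term of \eqref{eqn_main} says that
$2|\LL_3(D)|+1=c_D(2|\LL_D|+1)$. This is the case of Nakagawa's theorem quoted
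in \cite{CT}, which here is a consequence of the proof.
\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec_prelim}

Let $k=\Q[x]/(x^2-D)$, with maximal order $\Z_k$, conjugation
$\ga\mapsto\ga'$, norm $\N$, and trace $\Tr$. When $D=1$ we have
$k=\Q\times\Q$, and ideals, units, and ideles are taken componentwise. Let $J$
be the group of finite ideles of $k$, and put
$$U_p=(\Z_k\otimes\Z_p)^\times,\qquad U=\prod_pU_p,\qquad C=J/k^\times J^3\;.$$
For $m\ge1$ let $G_m=(\Z_k/m\Z_k)^\times/(\Z/m\Z)^\times$. For a prime $p$ the
group $G_p$ is cyclic of order $p-\leg Dp$, and $|G_{p^2}|=p|G_p|$.

\begin{definition}\hfill
\begin{enumerate}
\item Let $X_p$ be the character group of the finite group
$U_p/\Z_p^\times U_p^3$. The {\itshape conductor} $f(\psi)$ of $\psi\in X_p$ is
the least $m\in\{1,p,p^2,\dots\}$ such that $\psi$ factors through $G_m$.
\item Let $X$ be the group of continuous characters $\chi$ of $C$ whose
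restriction $\chi_p$ to $U_p$ lies in $X_p$ for every $p$. We put
$f(\chi)=\prod_pf(\chi_p)$.
\item Put $q=9$ if $3\nmid D$, and $q=3$ if $3\mid D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_local}\hfill
\begin{enumerate}
\item Let $p\ne3$. If $\leg{-3D}p=1$, then $X_p$ has order $3$ and its
nontrivial elements have conductor $p$. Otherwise $X_p$ is trivial.
\item The $3$-Sylow subgroup of $G_q$ has order $3$, and the two characters
$\psi_0^{\pm1}$ of $G_q$ of order $3$ have conductor $q$. If
$D\not\equiv6\pmod9$ then $X_3=\langle\psi_0\rangle$. If $D\equiv6\pmod9$ then
$X_3$ has six further elements, all of conductor $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Local units congruent to $1$ modulo $p$ are cubes, so $X_p$ is dual to
$G_p/G_p^3$. Since $p\equiv\leg{-3}p\pmod3$, we have $3\mid p-\leg Dp$ exactly
when $\leg{-3D}p=1$.

(2) Since $(1+3z)^3=1+9(z+3z^2+3z^3)$, Hensel's lemma shows that local units
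congruent to $1$ modulo $9$ are cubes. So $X_3$ is dual to $G_9/G_9^3$. If
$3\nmid D$, then $(|G_3|,|G_9|)$ is $(2,6)$ or $(4,12)$, and we are done. If
$3\mid D$, then $|G_3|=3$ and $|G_9|=9$, and $1+\sqrt D$ generates $G_3$. Hence
$G_9$ is noncyclic exactly when $(1+\sqrt D)^3=1+3D+(3+D)\sqrt D$ is trivial in
$G_9$, that is, when $D\equiv6\pmod9$.
\end{proof}

We use the following facts from class field theory \cite[VI.5--6 and
VII.11]{Neu}. The infinite places play no role, since every real or complex
number is a cube.
\begin{enumerate}
\item[(A)] For a number field $F$ with finite idele group $J_F$, the Artin map
identifies the nontrivial continuous characters $\chi$ of
$J_F/F^\times J_F^3$ with the characters of order $3$ of
$\Gal(\overline F/F)$, compatibly with automorphisms of $F$. Thus the pairs
$\{\chi,\overline\chi\}$ correspond to the cyclic cubic extensions $L/F$. The
primes ramified in $L/F$ are those dividing the conductor $\mff(\chi)$.
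\item[(B)] (The conductor--discriminant formula.) If $F=\Q$, then
$\Disc(L)=\mff(\chi)^2$. If $F$ is quadratic and $L$ is the Galois closure of a
cubic field $K$, then $\Disc(K)=\Disc(F)\,\N(\mff(\chi))$.
\end{enumerate}

\begin{proposition}[Hasse]\label{prop_cft}
The fields $K\in\FF(D)$ correspond bijectively to the pairs
$\{\chi,\overline\chi\}$ of nontrivial elements of $X$, with $f(K)=f(\chi)$.
A prime divides $f(K)$ if and only if it is totally ramified in $K$.
\end{proposition}

\begin{proof}
If $D=1$, then $X$ consists of the characters $(\chi_1,\overline\chi_1)$ with
$\chi_1$ a continuous character of $J_\Q/\Q^\times J_\Q^3$, and the proposition
is (A) and (B) for $F=\Q$.

Otherwise take $F=k$. By (A), $L/\Q$ is Galois with group $S_3$ exactly when
$\chi(x')=\chi(x)^{-1}$ for all $x\in J$, that is, when $\chi$ kills all norms
$xx'$. The norms lie in $J_\Q=\Q^\times\prod_p\Z_p^\times$ and include all its
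squares, so this condition means that $\chi\in X$. These fields $L$ are the
Galois closures of the $K\in\FF(D)$, and $L$ determines $K$.

The ideal $\mff(\chi)$ is then stable under conjugation. Its exponent at a
prime $\p$ with $\p^2=p\Z_k$ is even, because a local unit congruent to $1$
modulo $\p^{2j}$ is congruent modulo $\p^{2j+1}$ to an element of
$\Z_p^\times$. Hence $\mff(\chi)=f(\chi)\Z_k$, and (B) gives $f(K)=f(\chi)$.
Finally, $L/k$ is ramified above $p$ exactly when an inertia group at $p$
contains a $3$-cycle, that is, when $p$ is totally ramified in $K$.
\end{proof}

\begin{definition}
The {\itshape $3$-Selmer group} of $k$ is
$$S=\{\ga\in k^\times:\ 3\mid v_\p(\ga)\text{ for all primes }\p\}/(k^\times)^3\;.$$
For each $p$, any $\ga\in S$ is a cube in $k\otimes\Q_p$ times some
$u_p\in U_p$, and $u_p$ is unique modulo $U_p^3$. This defines a homomorphism
$S\to U/U^3$, and for $\psi\in X_p$ we write $\psi(\ga)=\psi(u_p)$.
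\end{definition}

\begin{proposition}\label{prop_sum}
We have
\begin{equation}\label{eqn_sum}
2c_D\Phi_D(s)=\sum_{\ga\in S}\prod_pA_p(\ga,s)\;,\quad\text{where}\quad
A_p(\ga,s)=\sum_{\psi\in X_p}\frac{\psi(\ga)}{f(\psi)^s}\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=|\Cl(k)/\Cl(k)^3|=|\Cl(k)[3]|$. Sending $\ga$ to the class of the ideal
whose cube is $\ga\Z_k$ maps $S$ onto $\Cl(k)[3]$, with kernel
$\Z_k^\times/(\Z_k^\times)^3$. This kernel has order $c_D$ by the unit theorem,
so $|S|=c_Dh$.

The sequence
$$S\longrightarrow U/U^3\longrightarrow C\longrightarrow\Cl(k)/\Cl(k)^3\longrightarrow1$$
is exact: we have $J/k^\times U=\Cl(k)$, and if $u\in U$ equals $\ga x^3$ with
$\ga\in k^\times$ and $x\in J$, then $\ga$ lies in $S$ and maps to $u$.
Therefore a character $(\psi_p)\in\bigoplus_pX_p$ of $U$ comes from exactly $h$
characters of $C$ if it kills $S$, and from none otherwise. These characters
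are continuous because $U$ is open in $J$, so they lie in $X$. By Proposition
\ref{prop_cft} and orthogonality on $S$,
$$2\Phi_D(s)=\sum_{\chi\in X}\frac1{f(\chi)^s}
=\sum_{(\psi_p)\in\bigoplus_pX_p}\ \frac{h}{|S|}\sum_{\ga\in S}\
\prod_p\frac{\psi_p(\ga)}{f(\psi_p)^s}\;.$$
Interchanging the two sums gives \eqref{eqn_sum}.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We show that \eqref{eqn_sum} is twice \eqref{eqn_main}, term by term. The class
$\ga=1$ gives the main term, and the remaining pairs $\{\ga,\ga^{-1}\}$
correspond to the fields $E\in\LL_3(D)$.

\subsection{The Fields $E$ from Cardano's Formula}
Let $W\subset k^\times/(k^\times)^3$ be the group of classes whose norm is a
rational cube; it contains $S$. Suppose that $\ga=(t+u\sqrt D)/2\in k^\times$
has norm $n^3$, where $t,u,n\in\Q$ and $u\ne0$. (The last condition holds
whenever $\ga$ is not a cube, since $u=0$ gives $\ga^2=n^3$.) We put
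$$P_\ga(x)=x^3-3nx-t\;,\qquad\text{of discriminant}\quad
-27(t^2-4n^3)=-27Du^2\ne0\;.$$

\begin{proposition}\label{prop_cardano}\hfill
\begin{enumerate}
\item The polynomial $P_\ga$ has a root in a field $F\supseteq\Q$ if and only
if $\ga$ is a cube in $k\otimes F$.
\item The map $\ga\mapsto E_\ga=\Q[x]/(P_\ga)$ induces a bijection from the
pairs $\{\ga,\ga^{-1}\}$ of nontrivial elements of $W$ to $\FF(D^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\ga=\delta^3$, then $\zeta=\N(\delta)/n\in F$ satisfies $\zeta^3=1$.
Replacing $\delta$ by $\zeta\delta$ we have $\N(\delta)=n$, and then
$\Tr(\delta)$ is a root of $P_\ga$. Conversely, let $x\in F$ be a root. It is
simple, so $x^2\ne n$. Using $t=x^3-3nx$, we find that
$\delta=(\ga+nx)/(x^2-n)$ has trace $x$ and norm $n$. Thus
$\delta^2=x\delta-n$, and $\delta^3=(x^2-n)\delta-nx=\ga$.

(2) Let $\ga$ be a noncube. By (1), $P_\ga$ is irreducible, and $E_\ga$ is the
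only cubic field $E$ such that $\ga$ is a cube in $k\otimes E$. Hence $E_\ga$
depends only on the pair of classes $\{\ga,\ga^{-1}\}$. The discriminant of
$P_\ga$ shows that $E_\ga\in\FF(D^*)$.

The map is injective because, by Kummer theory, the extension
$k\otimes E_\ga=k(\sqrt[3]\ga)$ of $k$ determines $\ga^{\pm1}$ modulo cubes.
(Adjoining a cube root of unity turns no noncube into a cube. For $D=1$, apply
this to the first coordinate of $\ga$, which determines its class in $W$.)

For surjectivity, let $E\in\FF(D^*)$. As the trace form is nondegenerate, some
$\theta\in E$ has $\Tr_{E/\Q}(\theta)=0$ and $\Tr_{E/\Q}(\theta^2)\ne0$. Its
minimal polynomial is $x^3-3nx-t$ with $n\ne0$. The discriminant of this
polynomial lies in $-3D(\Q^\times)^2$, so $t^2-4n^3=Du^2$ with $u\in\Q^\times$.
The polynomial is therefore $P_\ga$ for $\ga=(t+u\sqrt D)/2$, and $\ga$ is a
noncube by (1).
\end{proof}

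\begin{proposition}\label{prop_disc}
Let $\ga\in W$ be nontrivial, and let $E=E_\ga$. Then $E\in\LL_3(D)$ if and
only if $\ga\in S$. In that case $\Disc(E)=D^*$ if $\psi_0(\ga)=1$, and
$\Disc(E)=-27D$ otherwise.
\end{proposition}

\begin{proof}
Write $\Disc(E)=D^*f(E)^2$, and let $p\ne3$. By Proposition \ref{prop_cft},
$p\nmid f(E)$ exactly when $p$ is not totally ramified in $E$, that is, when
$P_\ga$ has a root in the maximal unramified extension $\Q_p^{\rm ur}$. Every
unit of the maximal order of $k\otimes\Q_p^{\rm ur}$ is a cube, so Proposition
\ref{prop_cardano}(1) gives
\begin{equation}\label{eqn_tame}
p\nmid f(E)\iff 3\mid v_\p(\ga)\text{ for all }\p\mid p\;.
\end{equation}

Next suppose that $3\nmid v_\p(\ga)$ for some $\p\mid3$. As $\N(\ga)$ is a
cube, $3$ splits in $k$, and $\ga=(a,n^3/a)\in\Q_3\times\Q_3$ with
$3\nmid v_3(a)$. By Proposition \ref{prop_cardano}(1) we have
$E\otimes\Q_3=\Q_3(\sqrt[3]a)$. This field is defined by an Eisenstein
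polynomial $x^3-b$, so $v_3(\Disc(E))=v_3(27b^2)=5$ and $E\notin\LL_3(D)$.
Together with \eqref{eqn_tame}, this shows that $E\in\LL_3(D)$ implies
$\ga\in S$.

Now let $\ga\in S$. By \eqref{eqn_tame} $f(E)$ is a power of $3$, so it remains
to find $v_3(\Disc(E))$. Choose a representative $\ga$ prime to $3$, of norm
$n^3$, and replace it by $n^{12}\ga^{-8}$. This element lies in the same class
and has norm $1$. It is congruent to $1$ modulo each $\p\mid3$, since the
residue fields have $3$ or $9$ elements. Thus we may assume that
$$\ga=(t+u\sqrt D)/2,\qquad t,u\in\Z_3,\qquad t^2-4=Du^2,\qquad t\equiv2\pmod3\;.$$
Put $m=v_3(t-2)=v_3(Du^2)\ge1$. The image of $\ga$ in $G_q$ lies in the
$3$-Sylow subgroup, on which $\psi_0$ is injective. As
$\Z_k\otimes\Z_3=\Z_3[\sqrt D]$, it follows that
$$\psi_0(\ga)=1\iff q\mid u\iff m\ge3\;.$$
The field $E$ is defined by $P_\ga(y-1)=y^3-3y^2-(t-2)$, of discriminant
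$-27Du^2$.
\begin{itemize}
\item If $m=1$, then $3\nmid u$ and this polynomial is Eisenstein at $3$. Hence
$v_3(\Disc(E))=v_3(-27D)$.
\item If $m=2$, then $3\nmid D$. Put $t-2=9c$ and $y=3/z$. We obtain the
Eisenstein polynomial $cz^3+3z-3$, of discriminant $-27c(4+9c)$. Hence
$v_3(\Disc(E))=3=v_3(-27D)$.
\item If $m\ge3$, put $y=3z$. We obtain $z^3-z^2-(t-2)/27\in\Z_3[z]$, which is
not the cube of a linear polynomial modulo $3$. Hence $3$ is not totally
ramified in $E$, and $\Disc(E)=D^*$.\qedhere
\end{itemize}
\end{proof}

\subsection{Matching the Euler Factors}
For $\ga=1$, Lemma \ref{lem_local} gives
$$\prod_pA_p(1,s)=M_1(s)\prod_{\leg{-3D}p=1}\Big(1+\frac2{p^s}\Big)\;.$$
By Propositions \ref{prop_cardano} and \ref{prop_disc}, as $\ga$ runs through
the other elements of $S$, the field $E=E_\ga$ runs through $\LL_3(D)$ exactly
twice. Fix such a $\ga$.

Let $p$ be any prime with $\leg{D^*}p=1$ and $p\nmid f(E)$. Then $\Disc(E)$ is
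the square of a $p$-adic unit, so $p$ is totally split or inert in $E$. By
Proposition \ref{prop_cardano}(1), it is totally split exactly when $\ga$ is a
cube in $k\otimes\Q_p$. This in turn holds exactly when $X_p$ kills $\ga$: if
$\ga=r\delta^3$ with $r\in\Z_p^\times$, then taking norms shows that $r^2$, and
hence $r$, is a cube. By orthogonality,
\begin{equation}\label{eqn_omega}
\sum_{\psi\in X_p}\psi(\ga)=\frac{|X_p|}3\big(1+\om_E(p)\big)\;.
\end{equation}
For $p\ne3$, Lemma \ref{lem_local}(1) and \eqref{eqn_omega} show that
$A_p(\ga,s)$ equals $1+\om_E(p)/p^s$ if $\leg{-3D}p=1$, and $1$ otherwise.

For $p=3$, Proposition \ref{prop_disc} shows that the characters in
$\langle\psi_0\rangle$ contribute $1+2/q^s$ to $A_3(\ga,s)$ if
$E\in\LL_{D^*}$, and $1-1/q^s$ if $E\in\LL_{-27D}$. There are no other
characters unless $D\equiv6\pmod9$, in which case the other six contribute
$$\frac1{3^{2s}}\bigg(\sum_{\psi\in X_3}\psi(\ga)
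-\sum_{\psi\in\langle\psi_0\rangle}\psi(\ga)\bigg)\;.$$
If $E\in\LL_{-27D}$, then $\psi_0(\ga)\ne1$ and both sums vanish. If
$E\in\LL_{D^*}$, then \eqref{eqn_omega} applies because $D^*\equiv1\pmod3$, and
the difference of the sums is $3(1+\om_E(3))-3=3\om_E(3)$.

In every case $A_3(\ga,s)=M_{2,E}(s)$. Dividing \eqref{eqn_sum} by $2$ now
gives \eqref{eqn_main}, and Theorem \ref{thm_main} is proved.\qed

\section{Numerical Examples}\label{sec_examples}

The proof supplies equations for the fields $E$. We give three examples with
$|S|=3$, so that $\LL_3(D)$ consists of a single field.

If $D=-3$, then $S$ is generated by $\ga=(-1+\sqrt{-3})/2$, and
$P_\ga=x^3-3x+1$ defines the cyclic field of discriminant $81$, in which $2$ is
inert. The coefficients of $6^{-s}$ and $9^{-s}$ on the right of
\eqref{eqn_main} are $2+1$ and $3+0$. As $c_{-3}=3$, there is one cubic field
of discriminant $-108$ and one of discriminant $-243$; they are
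$\Q(\sqrt[3]2)$ and $\Q(\sqrt[3]3)$.

If $D=-255$, the class number is $12$, and $S$ is generated by
$\ga=(1+\sqrt{-255})/2$, of norm $4^3$. This element is nontrivial in $G_3$, so
$P_\ga=x^3-12x-1$ defines a field of discriminant $-27D=6885$, with
$M_{2,E}(s)=1-1/3^s$.

If $D=-107$, the class number is $3$, and $S$ is generated by
$\ga=(1+\sqrt{-107})/2$, of norm $3^3$. In $\Q_3\times\Q_3$ we have
$\ga=(a,27/a)$ with $a\equiv1\pmod{27}$, so $\psi_0(\ga)=1$. Hence
$P_\ga=x^3-9x-1$ defines a field of discriminant $D^*=321$, with
$M_{2,E}(s)=1+2/3^{2s}$. The last two examples agree with
\cite[Section 5]{CT}.

\end{document}
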